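\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Horizontally polynomial functions and orders of vanishing]{Horizontally polynomial functions on Lie groups and orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
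Let $S$ be a set of left-invariant vector fields that generates the Lie algebra of a connected Lie group. Antonelli and Le Donne proved that a distribution annihilated by a power of each element of $S$ is an analytic function, that for a fixed power these functions form a finite-dimensional space, and that on a nilpotent group they are polynomials in exponential chart. We give a short and elementary proof of these results.

First, we observe that if $X^kf=0$, then the order of vanishing of $f$ drops by at most $k-1$ along a flow line of $X$. This gives finite-dimensionality, and analyticity follows by exponentiating a matrix. Second, we obtain the nilpotent case from Lie's theorem on common eigenvectors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A function on $\R^n$ that is a polynomial of bounded degree in each variable separately is a polynomial. On a Lie group one may hope that fewer directions are needed, because the missing ones can be recovered from brackets, as in the Chow--Rashevskii Theorem. Antonelli and Le Donne \cite{AL22} showed that this is so on nilpotent groups, and that a regularity theorem survives on every Lie group. Their work was prompted by the study of horizontally affine functions on Carnot groups \cite{LDMR20}. The purpose of this paper is to give a simpler proof of their two main theorems.

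Let $\G$ be a Lie group of dimension $n$, and let $\g$ be its Lie algebra of left-invariant vector fields. A set $S\subseteq\g$ is \emph{Lie generating} if no proper subalgebra contains it. As in \cite{AL22}, a distribution $f$ on $\G$ is called \emph{$S$-polynomial} if each $X\in S$ has a power that annihilates $f$. It has \emph{degree at most $k$}, where $k\geq1$, if $X^kf=0$ for all $X\in S$. The first statement is \cite[Theorem 1.1]{AL22}, with an explicit bound added. Its proof is in Section~\ref{sec:general}.

\begin{theorem}\label{thm:1}
Let $\G$ be a Lie group of dimension $n$, and let $S\subseteq\g$ be Lie generating. Every $S$-polynomial distribution on $\G$ is represented by an analytic function. On each connected component of $\G$, the $S$-polynomial distributions with degree at most $k$ form a vector space of dimension at most $\binom{nk}{n}$.
\end{theorem}

A function $f$ on a connected nilpotent Lie group is \emph{polynomial in exponential chart} if $f\circ\exp$ is a polynomial on $\g$. The second statement is \cite[Theorem 1.3]{AL22}, again with a bound. Its proof is in Section~\ref{sec:nilpotent}.

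\begin{theorem}\label{thm:2}
Let $\G$ be a connected nilpotent Lie group of dimension $n$, and let $S\subseteq\g$ be Lie generating. Every $S$-polynomial distribution $f$ on $\G$ is represented by a function that is polynomial in exponential chart. If $f$ has degree at most $k$, then the polynomial $f\circ\exp$ has degree less than $\binom{nk}{n}$.
\end{theorem}

Two other notions of polynomial are considered in \cite{AL22}. Put $D_gf(x):=f(xg)-f(x)$. A smooth function $f$ is \emph{polynomial \`a la Leibman}, see \cite{Lei02}, if for some $m$ all the differences $D_{g_1}\cdots D_{g_m}f$ with $g_i\in\G$ vanish. It is \emph{polynomial in the differential sense} if for some $m$ all the derivatives $Y_1\cdots Y_mf$ with $Y_i\in\g$ vanish. In Section~\ref{sec:relations} we deduce the following.

\begin{corollary}\label{cor:3}
Let $f$ be a distribution on a connected Lie group $\G$. Assume that either
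\begin{enumerate}
\item $\G$ is nilpotent and $f$ is $S$-polynomial for some Lie generating $S$, or
\item $f$ is $\g$-polynomial.
\end{enumerate}
Then $f$ is polynomial both \`a la Leibman and in the differential sense.
\end{corollary}

Case (1) is part of \cite[Corollary 1.4]{AL22}. Case (2) is left as a question in the introduction of \cite{AL22}. Once Theorem~\ref{thm:1} is known, it follows by a triangularization argument like the one that Almira and Shulman \cite[Sections 2 and 3]{AS16} use for the equation $D_g^kf=0$; see also \cite{Shu19}.

\medskip

Let us explain the idea of the proofs. If $f$ is smooth and $X^kf=0$, then Taylor's formula along the flow lines of $X$ has no remainder:
\begin{equation}\label{eq:taylor}
f(x\exp(tX))=\sum_{j=0}^{k-1}\frac{t^j}{j!}\,X^jf(x),\qquad x\in\G,\ t\in\R.
\end{equation}
We freeze $t$ and compare the orders of vanishing of the two sides as functions of $x$. The right side involves at most $k-1$ derivatives of $f$, so moving from $x$ to $x\exp(tX)$ costs at most $k-1$ orders. Since $n$ such moves reach all points of an open set, a nonzero solution cannot vanish to order greater than $n(k-1)$. Hence the solutions form a finite-dimensional space. The right-invariant vector fields act on this space as matrices, and the solutions are read off from the exponentials of these matrices. On a nilpotent group the matrices turn out to be nilpotent.

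\medskip

We now compare this with earlier work. From \cite{AL22} we keep the starting point \eqref{eq:taylor}, the aim of showing that a finite jet determines $f$, and the passage to distributions by smoothing. There, the jet statement and analyticity both come from a representation formula for $f$ along a concatenation of flow lines. That formula is proved by induction, involves iterated adjoint operators, and is then read in a special chart. Here Lemma~\ref{lem:order} takes its place, and analyticity is a consequence of finite-dimensionality. The difference is larger in the nilpotent case. The proof in \cite{AL22} passes to the universal cover and then to a free nilpotent group, blows up the Taylor series, and combines an inductive degree estimate with an estimate for the subRiemannian distance. We replace all of these steps with one eigenvector argument.

We know of no other proof in the literature, but there is an algebraic route to finite-dimensionality. By a theorem of Kac \cite[\S1.2]{Kac85} and Fernando \cite[Corollary 2.7]{Fer90}, the elements of $\g$ that act locally finitely on a module form a subalgebra; see \cite[Section 2]{Bel26} for a recent account that covers real scalars. One can check that the elements of $S$ act locally finitely on $U(\g)/\sum_{X\in S}U(\g)X^k$, apply this theorem, and conclude by the Poincar\'e--Birkhoff--Witt Theorem that the quotient has finite dimension. That route leaves the main difficulty to the cited theorem. Our proof uses neither that theorem nor enveloping algebras.

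The remaining ingredients are classical. Lemma~\ref{lem:chow} is a form of the Chow--Rashevskii Theorem, and its proof is Krener's \cite{Kre74}. Bounding a dimension through orders of vanishing is an old device. Lemma~\ref{lem:matrix} is the familiar fact that a finite-dimensional translation-invariant space consists of matrix coefficients. The first step in Proposition~\ref{prop:nil} is the usual one in the weight decomposition for nilpotent Lie algebras, see \cite[Proposition 2.4]{Kna02}. We prove all of these below, and we use no result of \cite{AL22}.

\medskip

The paper is organized as follows. Section~\ref{sec:prel} fixes the notation. In Section~\ref{sec:order} we bound the order of vanishing, and in Section~\ref{sec:proof1} we prove Theorem~\ref{thm:1}. Section~\ref{sec:nilpotent} contains the proof of Theorem~\ref{thm:2}, and Section~\ref{sec:relations} that of Corollary~\ref{cor:3}. Appendix~\ref{sec:examples} gives two examples.

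\section{Preliminaries}\label{sec:prel}

\subsection{Invariant vector fields}

We write $e$ for the identity of $\G$, and $L_g$ and $R_g$ for the left and right translations by $g$. An element $Y\in\g$ defines a left-invariant and a right-invariant derivative,
\[
Yf(x)=\frac{d}{dt}\Big|_{t=0}f(x\exp(tY)),\qquad
\widetilde Yf(x):=\frac{d}{dt}\Big|_{t=0}f(\exp(tY)x).
\]
The map $Y\mapsto\widetilde Y$ is linear, and $[\widetilde Y,\widetilde Z]=-\widetilde{[Y,Z]}$. Each $\widetilde Y$ commutes with each $X\in\g$, because left translations commute with right translations. For every $x\in\G$, the map $Y\mapsto\exp(Y)x$ is an analytic diffeomorphism from a neighbourhood of $0$ onto a neighbourhood of $x$.

\subsection{Distributions and smoothing}\label{sec:distr}

We fix a right Haar measure $\nu$ and identify a function $f$ with the distribution $\psi\mapsto\int f\psi\,d\nu$. The flow of $X\in\g$ preserves $\nu$, so the derivative of a distribution is given by $\langle Xf,\psi\rangle=-\langle f,X\psi\rangle$. A left Haar measure $\mu$, as used in \cite{AL22}, gives the same theory: one passes from one convention to the other by multiplying test functions by the smooth positive density $d\nu/d\mu$.

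We recall the standard smoothing procedure. Take nonnegative $\varphi_i\in C_c^\infty(\G)$ with $\int\varphi_i\,d\nu=1$ and with supports shrinking to $e$. For a distribution $f$, define the smooth functions
\[
f_i(x):=\langle f,\ y\mapsto\varphi_i(xy^{-1})\rangle.
\]
They satisfy
\begin{equation}\label{eq:smoothing}
X(f_i)=(Xf)_i\quad\text{for all }X\in\g,\qquad\text{and}\qquad f_i\to f\quad\text{as distributions.}
\end{equation}
The first property follows by differentiating at $t=0$, since $x\exp(tX)y^{-1}=x(y\exp(-tX))^{-1}$. For the second, note that $\langle f_i,\psi\rangle=\langle f,\psi_i\rangle$, where $\psi_i(y):=\int\varphi_i(z)\psi(zy)\,d\nu(z)$. The $\psi_i$ are supported in a fixed compact set and converge uniformly to $\psi$, together with all their left-invariant derivatives.

\subsection{The theorems of Lie and Engel}

We use two textbook facts about a Lie algebra $\mathfrak a$ of linear operators on a nonzero finite-dimensional vector space $E$, see \cite[Theorems 1.25 and 1.35]{Kna02}. \emph{Lie's theorem} says that if $E$ is complex and $\mathfrak a$ is solvable, then the elements of $\mathfrak a$ have a common eigenvector. \emph{Engel's theorem} says that if all elements of $\mathfrak a$ are nilpotent, then they are all strictly upper triangular in some basis. The latter is needed only for Corollary~\ref{cor:3}.

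\section{$S$-polynomial distributions on arbitrary Lie groups}\label{sec:general}

In this section we first show that the smooth solutions of $X^kf=0$, $X\in S$, form a finite-dimensional space, and then we deduce Theorem~\ref{thm:1}. Except in the proof of that theorem, $\G$ is connected, $S$ is Lie generating, $k\geq1$ is fixed, and
\[
V:=\{f\in C^\infty(\G):X^kf=0\text{ for all }X\in S\}.
\]

\subsection{Propagation of the order of vanishing}\label{sec:order}

For a smooth function $f$, let $\ord_xf\in\{0,1,\dots,\infty\}$ be the least order of a partial derivative of $f$ that is nonzero at $x$. It does not depend on the chart, so it is preserved by diffeomorphisms. Applying a smooth vector field lowers it by at most one.

\begin{lemma}\label{lem:order}
Let $X\in\g$, and let $f$ be a smooth function with $X^kf=0$. Then
\[
\ord_{x\exp(tX)}f\geq\ord_xf-(k-1)\qquad\text{for all }x\in\G,\ t\in\R.
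\]
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, the function $f\circ R_{\exp(tX)}$ is a linear combination of $f,Xf,\dots,X^{k-1}f$. Its order at $x$ is therefore at least $\ord_xf-(k-1)$. As $R_{\exp(tX)}$ is a diffeomorphism, this order equals $\ord_{x\exp(tX)}f$.
\end{proof}

Let $P_0:=\{e\}$, and let $P_j$ be the set of all products $\exp(t_1X_1)\cdots\exp(t_jX_j)$ with $X_1,\dots,X_j\in S$ and $t_1,\dots,t_j\in\R$.

\begin{lemma}\label{lem:chow}
The set $P_n$ has nonempty interior, and $\bigcup_jP_j=\G$.
\end{lemma}

\begin{proof}
We show by induction that $P_j$ contains a nonempty embedded submanifold of dimension $j$, for $0\leq j\leq n$. This is clear for $j=0$. Let $M\subseteq P_j$ be such a submanifold, with $j<n$. The elements of $\g$ that are everywhere tangent to $M$ form a proper subalgebra, so some $X\in S$ is not tangent to $M$ at some $p\in M$. The map $(q,t)\mapsto q\exp(tX)$ from $M\times\R$ to $\G$ then has injective differential at $(p,0)$, and it embeds a neighbourhood of this point in $P_{j+1}$.

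The case $j=n$ is the first claim. Thus the subgroup $\bigcup_jP_j$ has an interior point. It is therefore open, and it equals $\G$ by connectedness.
\end{proof}

\begin{proposition}\label{prop:finite}
If $f\in V$ and $\ord_ef>n(k-1)$, then $f=0$. Consequently $\dim V\leq\binom{nk}{n}$.
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:order} $n$ times, we see that $f$ vanishes on $P_n$. Hence $\ord_pf=\infty$ at an interior point $p$ of $P_n$. Every $x\in\G$ lies in $pP_j$ for some $j$, so Lemma~\ref{lem:order} gives $\ord_xf=\infty$. In particular $f=0$.

It follows that taking the Taylor polynomial of order $n(k-1)$ at $e$, in a fixed chart, is an injective linear map on $V$. The polynomials of degree at most $n(k-1)$ in $n$ variables form a space of dimension $\binom{nk}{n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

Each $\widetilde Y$ commutes with the elements of $S$, so it maps $V$ to itself. Since $V$ is finite-dimensional, we may form the matrix exponential $e^{\widetilde Y}\colon V\to V$.

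\begin{lemma}\label{lem:matrix}
For all $f\in V$, $Y\in\g$ and $x\in\G$ we have
\begin{equation}\label{eq:matrix}
f(\exp(Y)x)=\bigl(e^{\widetilde Y}f\bigr)(x).
\end{equation}
In particular, every $f\in V$ is analytic.
\end{lemma}

\begin{proof}
The function $t\mapsto\bigl(e^{(1-t)\widetilde Y}f\bigr)(\exp(tY)x)$ has zero derivative, and its values at $1$ and $0$ are the two sides of \eqref{eq:matrix}. For fixed $f$ and $x$, the right side is analytic in $Y$, because the matrix of $\widetilde Y$ depends linearly on $Y$. So $f$ is analytic near $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Each connected component is carried onto the identity component by a left translation, which is analytic and preserves every $X\in\g$. So we may assume that $\G$ is connected.

Let $f$ be an $S$-polynomial distribution with degree at most $k$. By \eqref{eq:smoothing}, the functions $f_i$ belong to $V$ and converge to $f$. Being finite-dimensional, $V$ is closed in the space of distributions. Hence $f\in V$. Proposition~\ref{prop:finite} now gives the bound on the dimension, and Lemma~\ref{lem:matrix} shows that $f$ is analytic.

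Finally, let $f$ be any $S$-polynomial distribution. As $\dim\g<\infty$, some finite subset $S'\subseteq S$ is Lie generating. Then $f$ is $S'$-polynomial with degree at most $k$ for some $k$, and the previous case applies.
\end{proof}

\section{Nilpotent Lie groups}\label{sec:nilpotent}

We keep the notation of Section~\ref{sec:general}. In view of \eqref{eq:matrix}, it only remains to show that on a nilpotent group the exponential series of each $\widetilde Y$ is a finite sum.

\begin{proposition}\label{prop:nil}
If $\G$ is connected and nilpotent, then $\widetilde Y$ is nilpotent on $V$ for every $Y\in\g$.
\end{proposition}

\begin{proof}
Let $\lambda$ be an eigenvalue of $\widetilde Y$ on $V\otimes\C$, and let $E$ be its generalized eigenspace. We have to show that $\lambda=0$. For $Z\in\g$ and $N\geq0$, the binomial formula gives
\[
(\widetilde Y-\lambda)^N\widetilde Z=\sum_{j=0}^N\binom Nj\bigl((\ad\widetilde Y)^j\widetilde Z\bigr)(\widetilde Y-\lambda)^{N-j}.
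\]
Since $\g$ is nilpotent, $(\ad\widetilde Y)^j\widetilde Z=0$ for large $j$. So for large $N$ every term on the right vanishes on $E$, which means that $\widetilde ZE\subseteq E$.

By Lie's theorem there are a nonzero $h\in E$ and a linear map $\chi\colon\g\to\C$ such that $\widetilde Zh=\chi(Z)h$ for all $Z\in\g$. Then $\chi(Y)=\lambda$, and $\chi$ vanishes on all brackets. By \eqref{eq:matrix},
\[
h(\exp Z)=e^{\chi(Z)}h(e)\qquad\text{for all }Z\in\g.
\]
Here $h(e)\neq0$, since otherwise the analytic function $h$ would vanish near $e$, and hence everywhere. For $X\in S$ we get $0=X^kh(e)=\chi(X)^kh(e)$, so $\chi(X)=0$. Thus $\ker\chi$ is a subalgebra that contains $S$. Therefore $\chi=0$ and $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Passing to a finite Lie generating subset of $S$ if necessary, we may assume that $f$ has degree at most $k$. By Theorem~\ref{thm:1}, we have $f\in V$ and $m:=\dim V\leq\binom{nk}{n}$. By Proposition~\ref{prop:nil}, $\widetilde Y^m=0$ on $V$ for every $Y\in\g$. So \eqref{eq:matrix} becomes
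\[
f(\exp Y)=\sum_{j=0}^{m-1}\frac1{j!}\bigl(\widetilde Y^jf\bigr)(e),
\]
which is a polynomial in $Y$ of degree less than $m$.
\end{proof}

\section{Relations with other notions of polynomial}\label{sec:relations}

The same finite-dimensional picture gives Corollary~\ref{cor:3}.

\begin{proof}[Proof of Corollary~\ref{cor:3}]
In both cases $f\in V$, for a suitable finite Lie generating set and a suitable $k$. For $g\in\G$, put $\Lambda_gh:=h\circ L_g$. Let $W\subseteq V$ be the span of the functions $\Lambda_gf$; we may assume that $m:=\dim W\geq1$. By \eqref{eq:matrix} we have $\Lambda_{\exp(tY)}=e^{t\widetilde Y}$ on $V$, so $W$ is invariant under every $\widetilde Y$.

We claim that every $\widetilde Y$ is nilpotent on $W$. In case (1) this follows from Proposition~\ref{prop:nil}. In case (2) all elements of $W$ are $\g$-polynomial. If $h\in W\otimes\C$ satisfies $\widetilde Yh=\lambda h$ and $h(x)\neq0$, then
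\[
e^{t\lambda}h(x)=h(\exp(tY)x)=h\bigl(x\exp(t\Ad_{x^{-1}}Y)\bigr)
\]
is a polynomial in $t$. Hence $\lambda=0$, and the claim follows.

By Engel's theorem, all the $\widetilde Y$ are strictly upper triangular in some basis of $W$. Since $\G$ is connected, each $\Lambda_g$ is a product of operators $e^{\widetilde Y}$, so $\Lambda_g-I$ is strictly upper triangular too. Therefore
\[
(D_{g_1}\cdots D_{g_m}f)(x)=\bigl((\Lambda_{g_m}-I)\cdots(\Lambda_{g_1}-I)\Lambda_xf\bigr)(e)=0.
\]
The first equality holds because both sides are the alternating sum of the values $f(xg_1^{\varepsilon_1}\cdots g_m^{\varepsilon_m})$ over $\varepsilon\in\{0,1\}^m$. Taking $g_i=\exp(t_iY_i)$ and applying $\partial_{t_1}\cdots\partial_{t_m}$ at $t=0$, we also get $Y_1\cdots Y_mf=0$.
\end{proof}

\appendix

\section{Examples}\label{sec:examples}

\noindent\textbf{Euclidean space.} Let $\G=\R^n$ and $S=\{\partial_1,\dots,\partial_n\}$. The function $(x_1\cdots x_n)^{k-1}$ lies in $V$ and vanishes at the origin to order exactly $n(k-1)$. So the threshold in Proposition~\ref{prop:finite} cannot be lowered.

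\medskip

\noindent\textbf{The affine group of the line.} This example, which comes from \cite[Appendix A]{AL22}, shows where nilpotency enters our proof. Let $\G=\R\times(0,\infty)$, with product $(x,y)(x',y')=(x+yx',yy')$. Let $S$ consist of $X=y\partial_x$ and $Y=y\partial_y$, and let $k=2$. Then
\[
V=\operatorname{span}\{1,\ \log y,\ x,\ x\log y\},\qquad\widetilde X=\partial_x,\qquad\widetilde Y=x\partial_x+y\partial_y.
\]
The generalized eigenspace of $\widetilde Y$ for the eigenvalue $1$ is spanned by $x$ and $x\log y$. It is not invariant under $\widetilde X$, so the first step in the proof of Proposition~\ref{prop:nil} fails. The conclusion of Theorem~\ref{thm:2} fails as well: for $b\neq0$, the function $x$ takes the value $a(e^b-1)/b$ at $\exp(aX+bY)$.

\end{document}
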